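# Symmetry breaking and multiplicity for the fractional Hardy–Sobolev problem from one elementary identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musina and Nazarov proved that extremals of the fractional Hardy–Sobolev inequality with a large Hardy term are not radial, and that the associated equation has several nonnegative solutions. We prove the symmetry breaking theorem in a few lines, by multiplying a radial function by the $n$ functions $x_j/|x|$ and adding the energies. The same computation gives their two multiplicity theorems and their perturbation inequality. As a separate complement, we improve their four solutions in odd dimensions to arbitrarily many.

## 1. Introduction

Throughout,
$$
n\ge2,\qquad 0<s<1,\qquad 2<q<2^*_s=\frac{2n}{n-2s},\qquad b=\frac nq-\frac n2+s,\qquad \lambda>0 .
$$
Let $K(z)=a|z|^{-n-2s}$, where $a=a(n,s)>0$ is the usual constant for which
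$$
E(u):=\iint |u(x)-u(y)|^2K(x-y)\,dx\,dy=\|(-\Delta)^{s/2}u\|_2^2 .
$$
Let $\mathcal D$ be the space of real functions $u\in L^{2^*_s}(\mathbb R^n)$ with $E(u)<\infty$. Put
$$
V(u)=\int\frac{u^2}{|x|^{2s}}\,dx,\qquad Q=E+\lambda V,\qquad
\|u\|=\Big(\int\frac{|u|^q}{|x|^{bq}}\,dx\Big)^{1/q},\qquad J(u)=\frac{Q(u)}{\|u\|^2}.
$$
By the fractional Hardy and Sobolev inequalities and Hölder's inequality, $Q^{1/2}$ is a Hilbert norm on $\mathcal D$ and
$$
S:=\inf_{\mathcal D\setminus\{0\}}J>0 .
$$
The dependence of $Q,J,S$ on $\lambda$ is left implicit. By a *solution* we mean a nonzero nonnegative weak solution $u\in\mathcal D$ of
$$
(-\Delta)^su+\lambda|x|^{-2s}u=|x|^{-bq}u^{q-1}.
$$
Two functions $u,v$ are *equivalent* if $v(x)=c\,u(rRx)$ for some $c,r>0$ and $R\in O(n)$.

We write $\hat x=x/|x|$. The unit sphere $\Sigma$ carries the Euclidean distance and the uniform probability measure $d\sigma$. A function $\varphi$ on $\Sigma$ is identified with $x\mapsto\varphi(\hat x)$. Define
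$$
\kappa=\int_{\mathbb R^n}|e_1-\hat y|^2K(e_1-y)\,dy,\qquad
A=n\Big(\int_\Sigma|\sigma_1|^q\,d\sigma\Big)^{2/q}.
$$
We have $\kappa<\infty$, because $|e_1-\hat y|\le2\min\{1,|e_1-y|\}$. We have $A>n\int\sigma_1^2\,d\sigma=1$ by Jensen's inequality, because $|\sigma_1|$ is not constant.

**Theorem 1 (symmetry breaking).** *Every radial $u\in\mathcal D\setminus\{0\}$ satisfies*
$$
J(u)\ge\frac{A\lambda}{\lambda+\kappa}\,S .
$$
*In particular, no extremal for $S$ is radial if $\lambda>\kappa/(A-1)$.*

**Theorem 2 (multiplicity).**

(a) *If $n$ is even and $h\ge1$, there are at least $h$ pairwise inequivalent solutions for all large $\lambda$.*

(b) *For every $n\geq 2$, there are at least four pairwise inequivalent solutions for all large $\lambda$.*

### Previous results

Theorems 1, 2(a) and 2(b) contain Theorems 1.1, 1.2 and 1.3 of Musina and Nazarov [11], for the full range of parameters. Their proof combines the second variation of $J$ with a perturbation inequality. That inequality rests on the Caffarelli–Silvestre extension, an integration by parts in the half-space, and a weighted estimate for extensions proved in another paper [12]. To distinguish solutions, they also rescale angles in even dimensions and symmetrize on spheres in odd dimensions.

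Ao, DelaTorre and González [1] later proved symmetry breaking for the equivalent fractional Caffarelli–Kohn–Nirenberg inequality, using the conformal fractional Laplacian on the cylinder. De Nitti, Glaudo and König [6] proved symmetry for bounded $\lambda$ and $q$ close to $2$. For $s=1$, symmetry breaking and solutions with prescribed symmetry go back to Catrina and Wang [4, 5].

### What is new

The main contribution is the proof.

* The proof of Theorem 1 (Section 2) uses one algebraic identity, scaling and Jensen's inequality. It needs no extension, cylindrical variables, Euler–Lagrange equation or second variation.
* The same identity shows that minimizers with a prescribed symmetry concentrate on a single orbit. Counting the points of that orbit proves both parts of Theorem 2 (Section 3).
* It also gives the perturbation inequality of [11] (Section 4).

Section 5, which is not used in any of these proofs, goes beyond [11].

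**Theorem 3.** *The conclusion of Theorem 2(a) holds in every dimension $n\ge2$.*

The identity we use is the one behind the nonlocal IMS localization formula; see Lieb and Yau [10], who credit Loss, and Frank, Lieb and Seiringer [8]. Testing with all coordinate functions of a sphere and summing is a device of Hersch [9]. No result of [1, 6, 11, 12] is used below.

## 2. Symmetry breaking

Call a Lipschitz map $\Phi=(\varphi_1,\dots,\varphi_N):\Sigma\to\mathbb R^N$ a *partition* if $\sum_j\varphi_j^2=1$.

**Lemma 1.** *If $\Phi$ is a partition with Lipschitz constant $L$ and $u\in\mathcal D$, then*
$$
\sum_jE(u\varphi_j)\le E(u)+\kappa L^2V(u). \tag{1}
$$
*Consequently $u\varphi_j\in\mathcal D$ and*
$$
\sum_jQ(u\varphi_j)\le\Big(1+\frac{\kappa L^2}{\lambda}\Big)Q(u). \tag{2}
$$

*Proof.* Since $\Phi(\hat x)$ and $\Phi(\hat y)$ are unit vectors,
$$
|u(x)\Phi(\hat x)-u(y)\Phi(\hat y)|^2=|u(x)-u(y)|^2+u(x)u(y)\,|\Phi(\hat x)-\Phi(\hat y)|^2 .
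$$
The last term is at most $\frac12\big(u(x)^2+u(y)^2\big)L^2|\hat x-\hat y|^2$. By rotation and scaling,
$$
\int|\hat x-\hat y|^2K(x-y)\,dy=\kappa|x|^{-2s}.
$$
So integration against $K(x-y)\,dx\,dy$ gives (1). Then (2) follows from $\sum_jV(u\varphi_j)=V(u)\le Q(u)/\lambda$. ∎

**Proof of Theorem 1.** Take $\Phi(\sigma)=\sigma$, so $L=1$. If $u$ is radial, polar coordinates give $\sum_j\|u\hat x_j\|^2=A\|u\|^2$. Hence
$$
AS\|u\|^2=S\sum_{j=1}^n\|u\hat x_j\|^2\le\sum_{j=1}^nQ(u\hat x_j)\le\Big(1+\frac\kappa\lambda\Big)Q(u).\qquad ∎
$$

## 3. Multiplicity

Put $\rho=2/q\in(0,1)$. For a closed subgroup $G\subset O(n)$, let $\mathcal D_G$ be the space of $G$-invariant functions in $\mathcal D$, and let $S_G=\inf_{\mathcal D_G\setminus\{0\}}J$. A function attaining $S_G$ is a *$G$-minimizer*.

### 3.1. Existence

This is the standard concentration–compactness argument, included for completeness. It uses two classical facts.

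* For a bounded smooth domain $\Omega$, the embedding $H^s(\Omega)\subset L^q(\Omega)$ is compact [7, Section 7].
* If $f_i$ is bounded in $L^q$ and $f_i\to f$ a.e., then $\|f_i\|_q^q=\|f\|_q^q+\|f_i-f\|_q^q+o(1)$ (Brezis and Lieb [3]).

**Lemma 2.** *For every $G$ and every $\lambda>0$, some $G$-minimizer is a solution.*

*Proof.* The dilations $u\mapsto r^{(n-2s)/2}u(r\,\cdot)$ preserve $Q$, $\|\cdot\|$ and $\mathcal D_G$. For $j\in\mathbb Z$ put $\Omega_j=\{2^j<|x|<2^{j+1}\}$ and $m_j(u)=\int_{\Omega_j}|x|^{-bq}|u|^q$. Let $Q_j$ be $Q$ with all variables of integration restricted to $\Omega_j$. The embedding on $\Omega_0$ and scaling give $m_j^\rho\le CQ_j$, with $C$ independent of $j$. Thus
$$
\|u\|^q=\sum_jm_j(u)\le C\,Q(u)\max_jm_j(u)^{1-\rho}.
$$

Let $(u_i)$ be any bounded sequence in $\mathcal D_G$ with $\|u_i\|=1$. After dilations, $m_0(u_i)\ge c>0$. A subsequence converges weakly and a.e. to some $u\in\mathcal D_G$, and $u\neq0$ by compactness on $\Omega_0$. Therefore
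$$
t:=\|u\|^q\in(0,1],\qquad \|u_i-u\|^q\to1-t,\qquad Q(u_i)=Q(u)+Q(u_i-u)+o(1). \tag{3}
$$
For a minimizing sequence, (3) gives $S_G\ge S_G\big(t^\rho+(1-t)^\rho\big)$. This forces $t=1$, so $u$ is a $G$-minimizer. Since $Q(|u|)\le Q(u)$, we may assume $u\ge0$.

We finish with Palais' symmetric criticality argument. The gradient of $J$ at $u$ in $(\mathcal D,Q)$ is orthogonal to $\mathcal D_G$ by minimality. It also belongs to $\mathcal D_G$, because $G$ acts by isometries that preserve $J$ and fix $u$. So it vanishes, and $J(u)^{1/(q-2)}u$ is a solution. ∎

### 3.2. Concentration on one orbit

For $u\in\mathcal D\setminus\{0\}$, define a probability measure $\nu_u$ on $\Sigma$ by
$$
\int_\Sigma f\,d\nu_u=\|u\|^{-q}\int f(\hat x)\,|x|^{-bq}|u|^q\,dx .
$$
Then $\|u\varphi\|=\|u\|\,\|\varphi\|_{L^q(\nu_u)}$. If $u$ and the partition $\Phi$ are $G$-invariant, (2) therefore gives
$$
S_G\sum_j\|\varphi_j\|_{L^q(\nu_u)}^2\le\Big(1+\frac{\kappa L^2}{\lambda}\Big)J(u). \tag{4}
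$$

A *limit measure* of a family $(u_\lambda)$ is a weak limit of $\nu_{u_\lambda}$ along a sequence $\lambda\to\infty$. Since $\Sigma$ is compact, every such sequence has a subsequence along which $\nu_{u_\lambda}$ converges to a probability measure.

**Lemma 3.** *The support of every limit measure $\nu$ of a family of $G$-minimizers is a single $G$-orbit.*

*Proof.* Pick $e\in\operatorname{supp}\nu$ and let $d=\operatorname{dist}(\cdot,Ge)$, so $0\le d\le2$. Apply (4) with $\Phi=(\cos d,\sin d)$ and $J(u_\lambda)=S_G$. In the limit,
$$
\|\cos d\|^2_{L^q(\nu)}+\|\sin d\|^2_{L^q(\nu)}\le1=\|\cos d\|^2_{L^2(\nu)}+\|\sin d\|^2_{L^2(\nu)} .
$$
On a probability space $\|f\|_q\ge\|f\|_2$, with equality only if $|f|$ is a.e. constant. So the continuous function $\sin d\geq 0$ is constant on $\operatorname{supp}\nu$. It vanishes at $e$, hence $\operatorname{supp}\nu\subset Ge$. Equality holds because $\nu$ is $G$-invariant. ∎

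### 3.3. Proof of Theorem 2

We first record how to tell two families apart.

(∗) *If $u_\lambda$ and $v_\lambda$ are equivalent for arbitrarily large $\lambda$, then the two families have limit measures whose supports have the same cardinality.*

Indeed, for such $\lambda$ the measure $\nu_{v_\lambda}$ is the image of $\nu_{u_\lambda}$ under some $R_\lambda\in O(n)$. Pass to a subsequence along which both $\nu_{u_\lambda}$ and $R_\lambda$ converge.

By Lemmas 2 and 3 and (∗), it suffices to list groups such that orbits in $\Sigma$ of different groups never have the same cardinality.

(a) Write $\mathbb R^n=\mathbb C^{n/2}$. For $k=1,\dots,h$, let the $k$-th roots of unity act by multiplication. Every orbit of the $k$-th group has exactly $k$ points.

(b) Take $\{I\}$, $\{\pm I\}$, the group of signed permutations of the coordinates, and $O(n)$. Orbits of the first two groups have one and two points, respectively. An orbit of the third is finite and centrally symmetric, and it spans $\mathbb R^n$, so it has at least $2n\geq4$ points. The orbit of the fourth is infinite. ∎

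## 4. The perturbation inequality

The following statement contains [11, Lemma 3.1], where $\phi$ is a spherical harmonic and $W=|x|^{-bq}|u|^q$. For $m=1$ it gives inequality (1.3) of [11].

**Proposition 4.** *Let $\mathbb R^n=(\mathbb R^k)^m$ with $k\ge2$, and let $\Gamma=O(k)^m$. Let $\phi$ be a Lipschitz function on $\mathbb S^{k-1}$ with mean $0$ and mean square $1$. For $\sigma=(\sigma_1,\dots,\sigma_m)\in\Sigma$ put*
$$
F(\sigma)=\sum_{j=1}^m|\sigma_j|\,\phi(\sigma_j/|\sigma_j|),
$$
*where a term with $\sigma_j=0$ is zero. Then every $u\in\mathcal D_\Gamma$ satisfies $uF\in\mathcal D$ and*
$$
E(uF)-E(u)\le\kappa\,\operatorname{Lip}(F)^2\,V(u).
$$
*Moreover, $\int WF\,dx=0$ and $\int WF^2\,dx=\int W\,dx$ for every $\Gamma$-invariant $W\in L^1(\mathbb R^n)$.*

*Proof.* The $1$-homogeneous extension of $\phi$ is Lipschitz, so $F$ is Lipschitz. Under the Haar probability measure $dg$ on $\Gamma$, the summands of $F(g\sigma)$ are independent, with means $0$ and variances $|\sigma_j|^2$. Hence
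$$
\int_\Gamma F(g\sigma)\,dg=0,\qquad\int_\Gamma F(g\sigma)^2\,dg=1 .
$$
Averaging over $\Gamma$ gives the two identities for $W$.

The map $\Phi(\sigma)=\big(g\mapsto F(g\sigma)\big)$ takes values in the unit sphere of $L^2(\Gamma)$ and has Lipschitz constant at most $\operatorname{Lip}(F)$. The proof of (1) applies verbatim to unit vectors in a real Hilbert space, and gives
$$
\int_\Gamma E\big(u\cdot(F\circ g)\big)\,dg\le E(u)+\kappa\operatorname{Lip}(F)^2V(u).
$$
Since $u\cdot(F\circ g)=(uF)\circ g$, the integrand equals $E(uF)$. ∎

## 5. Complement: proof of Theorem 3

Let $n\ge3$, fix $k\ge2$, and write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{n-2}$. Let $G=\mathbb Z_k\times O(n-2)$, where $\mathbb Z_k$ acts by rotations of $x'$. For large $\lambda$ we construct solutions all of whose limit measures are supported on exactly $k$ points. By (∗), this proves the theorem.

As Catrina and Wang [5] do for $s=1$, we look for local minimizers. Put
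$$
P(u)=\int\frac{|x''|^2}{|x|^2}\,\frac{|u|^q}{|x|^{bq}}\,dx,\qquad
\mathcal C=\Big\{u\in\mathcal D_G\setminus\{0\}:P(u)\le\tfrac1k\|u\|^q\Big\},\qquad T=\inf_{\mathcal C}J .
$$

**Step 1.** *As $\lambda\to\infty$, we have $T\le(k^{1-\rho}+o(1))S$.*

We use the Baernstein–Taylor inequality [2]: if $f,g\ge0$ are integrable on $\Sigma$ and $\psi$ is bounded and nondecreasing, then
$$
\iint f(\sigma)g(\tau)\psi(\sigma\cdot\tau)\,d\sigma\,d\tau
$$
does not decrease when $f$ and $g$ are replaced by their equimeasurable rearrangements that are nondecreasing functions of the first coordinate.

Rearrange a nonnegative function in this way on every sphere $|x|=r$. This preserves $V$, $\|\cdot\|$ and the $L^{2^*_s}$ norm. It does not increase $E$, as one sees by expanding the square on each pair of spheres with different radii. So by Lemma 2 there is an extremal $w\ge0$ for $S$, with $\|w\|=1$, that depends only on $|x|$ and $\hat x_1$ and is nondecreasing in $\hat x_1$.

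By Lemma 3, every limit measure of these extremals is a Dirac mass. By axial symmetry it sits at $\pm e_1$, and $\int\sigma_1\,d\nu_w\ge0$ excludes $-e_1$. Thus $\nu_w\to\delta_{e_1}$.

Let $v=\max_{g\in\mathbb Z_k}w\circ g$, which is $G$-invariant. We have $|v(x)-v(y)|^2\le\sum_g|w(gx)-w(gy)|^2$, and $v^p\le\sum_g(w\circ g)^p$ for $p>0$. Hence $Q(v)\le kS$ and $P(v)\le kP(w)\to0$. Integrating over $k$ disjoint cones around the points of $\mathbb Z_ke_1$ gives $\|v\|^q\ge k-o(1)$. So $v\in\mathcal C$ for large $\lambda$, and the claim follows.

**Step 2.** *If $u_\lambda\in\mathcal C$ and $J(u_\lambda)\le(1+1/\lambda)T$, then every limit measure $\nu$ is supported on exactly $k$ points of the circle $Z=\{\sigma\in\Sigma:\sigma''=0\}$.*

By Step 1 and (4) for the trivial group, every partition satisfies
$$
\sum_j\|\varphi_j\|^2_{L^q(\nu)}\le k^{1-\rho}.
$$
Choose a partition whose components have supports $U_j$ of diameter less than $\delta$. Hölder's inequality gives $\int\varphi_j^2\,d\nu\le\nu(U_j)^{1-\rho}\|\varphi_j\|^2_{L^q(\nu)}$. Since $U_j\subset B_\delta(\sigma)$ for $\sigma\in U_j$, it follows that
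$$
\int\nu(B_\delta(\sigma))^{\rho-1}\varphi_j(\sigma)^2\,d\nu(\sigma)\le\|\varphi_j\|^2_{L^q(\nu)} .
$$
Sum over $j$ and let $\delta\downarrow0$. By monotone convergence, with $0^{\rho-1}=\infty$,
$$
\int\nu(\{\sigma\})^{\rho-1}\,d\nu(\sigma)\le k^{1-\rho}. \tag{5}
$$

The measure $\nu$ is $G$-invariant, so each point of $Z$ has mass at most $1/k$. Each point $\sigma\notin Z$ has mass at most $1/(2k)$. Indeed, if $\sigma'\ne0$, its orbit has at least $2k$ points. If $\sigma'=0$, then $\sigma$ and $-\sigma$ have equal masses, whose sum is at most $\int|\tau''|^2\,d\nu(\tau)\le1/k$.

So the integrand in (5) is everywhere at least $k^{1-\rho}$, and equality must hold $\nu$-a.e. Thus $\nu$-almost every point lies in $Z$ and has mass $1/k$, as claimed.

**Step 3.** *For large $\lambda$, the infimum $T$ is attained by a solution.*

Fix $\varepsilon\in(0,1/k)$ with $(2^qk\varepsilon)^{1-\rho}\le1/(2k)$. By Steps 1 and 2, for all large $\lambda$ we have $T\le kS$, and every $u\in\mathcal C$ with $J(u)\le(1+1/\lambda)T$ satisfies $P(u)\le\varepsilon\|u\|^q$. Fix such a $\lambda$.

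Put $f(\tau)=\min\{\tau^\rho,2\tau\}$. We claim that
$$
Q(v)\ge T f(\|v\|^q)\qquad\text{if } v\in\mathcal D_G\text{ and }P(v)\le2^q\varepsilon. \tag{6}
$$
This is clear if $v\in\mathcal C$ or $v=0$. Otherwise $\tau=\|v\|^q<2^qk\varepsilon$, and $Q(v)\ge S\tau^\rho\ge2kS\tau\ge2T\tau$.

Take a minimizing sequence $u_i\in\mathcal C$ with $\|u_i\|=1$. We may assume $P(u_i)\le\varepsilon$. Since dilations preserve $P$, we may also assume that $u_i\to u$ a.e. and that (3) holds. Fatou's lemma gives $P(u)\le\varepsilon$, and Minkowski's inequality gives $P(u_i-u)\le2^q\varepsilon$. By (3) and (6),
$$
1\ge f(t)+f(1-t).
$$
Since $f(\tau)>\tau$ on $(0,1)$, we get $t=1$. Hence $u$ attains $T$, and so does $|u|$.

Finally, $P(|u|)\le\varepsilon<1/k$, so $|u|$ is a local minimizer of $J$ on $\mathcal D_G$. As at the end of the proof of Lemma 2, a multiple of $|u|$ is a solution. By Step 2, every limit measure of these solutions is supported on exactly $k$ points. ∎
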